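# Simple Virasoro modules: tensor products with an arbitrary factor, and modules with a locally finite element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Su proved that $\Phi(\lambda_1,\alpha_1,h_1)\otimes\cdots\otimes\Phi(\lambda_n,\alpha_n,h_n)\otimes V$ is a simple Virasoro module when the $\lambda_i$ are distinct and $V$ is simple and smooth. We remove all hypotheses on $V$ and give a necessary and sufficient condition for simplicity. We then classify, in terms of simple modules over finite-dimensional solvable Lie algebras, all simple non-weight Virasoro modules on which some non-central element acts locally finitely. This class contains the Han–Su modules and their later generalizations. It also contains modules supported at arbitrarily many points that are not tensor products.

## 1. Introduction

Let $\mathfrak g$ be the complex Virasoro algebra, with central element $C$ and
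$$[L_m,L_n]=(n-m)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}C .$$
Put $A=\mathbb C[z^{\pm1}]$ and define a linear map $L:A\to\mathfrak g$ by $L(z^{m+1})=L_m$. Then
$$[L(f),L(g)]=L(fg'-f'g)+\tfrac1{12}\operatorname{Res}_0(f'''g)\,C. \tag{1}$$
For $0\ne f\in A$, the space $\mathfrak g(f)=L(fA)+\mathbb CC$ is a subalgebra of finite codimension. A module is *smooth* if each vector is killed by $L_m$ for all large $m$.

Let $\lambda,\alpha\in\mathbb C^*$, and let $h(t)$ have degree one and leading coefficient $\eta$. The module $\Phi(\lambda,\alpha,h)$ is $\mathbb C[s,t]$ with $C=0$ and
$$L_mP(s,t)=\lambda^m\big(s+mh(t)-m(m-1)\alpha\eta-m(t-m\alpha)\partial_t\big)P(s-m,t).$$
These are the members of the family in [HS] that are simple over $\mathfrak g$ ([CG], [HS, Theorem 3.2]).

### Known results

The main theorem of Han and Su [HS, Theorem 4.4] says that $\bigotimes_i\Phi(\lambda_i,\alpha_i,h_i)\otimes V$ is simple if the $\lambda_i$ are distinct, $V$ is simple, and all $L_m$ with $m\gg0$ act locally finitely on $V$. The case of one factor $\Phi$ is in [GLW].

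Mazorchuk and Zhao [MZ] showed that these $V$ are exactly the simple smooth modules, and classified them in terms of finite-dimensional solvable Lie algebras. Ma, Nguyen, Tantubay and Zhao [MNTZ] showed that local finiteness of a single $L_m$ with $m\geq1$ is enough.

The strongest related tensor product theorems known to me are the following.

* Liu, Guo and Wang [LGW] allow, besides the factors $\Phi$, the rank one factors $\Omega(\mu,b)$ treated by Tan and Zhao [TZ].
* Ondrus and Wiesner [OW] allow factors induced from characters of $\mathfrak g((z-\lambda)^k)$. Pham [P] later placed these modules in the orbit method.
* Chen, Han, Hong and Su [CHHS] allow one factor $\mathcal M(N,\lambda)$, built from an arbitrary simple module $N$ over one of the solvable algebras $\mathfrak a_r$ below. Their other factors are of type $\Omega$, and $V$ is trivial.

In all of these results $V$ is smooth.

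### New results

The first theorem allows any $V$ and gives an exact criterion.

**Theorem A.** *Let $n\ge1$ and $\Phi_i=\Phi(\lambda_i,\alpha_i,h_i)$ for $1\le i\le n$. Put $q=\prod_i(z-\lambda_i)$ and $\mathfrak p=\mathfrak g(q^2)$. Let $V$ be an arbitrary $\mathfrak g$-module. Then $\Phi_1\otimes\cdots\otimes\Phi_n\otimes V$ is simple if and only if*

* *(A1) the $\lambda_i$ are pairwise distinct;*
* *(A2) $V$ is simple as a $\mathfrak p$-module;*
* *(A3) every linear map $\psi:V\to V$ with $[a,\psi]\in\mathbb C\,\mathrm{id}_V$ for all $a\in\mathfrak p$ is a scalar.*

*Given (A2), condition (A3) holds whenever $\operatorname{End}_{\mathfrak g(q^4)}V=\mathbb C$. In particular, (A2) and (A3) both hold if $V$ is simple over $\mathfrak g(q^4)$.*

So simplicity never depends on the $\alpha_i$ or the $h_i$. Section 4 recovers the Han–Su theorem and applies the criterion to modules $V$ that are not smooth. I do not know whether (A3) always follows from (A2).

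The second theorem is a classification, and needs some notation. Let $\mathfrak w$ have basis $e_j$ $(j\ge-1)$ with $[e_i,e_j]=(j-i)e_{i+j}$. For $r\ge0$ put
$$\mathfrak a_r=\operatorname{span}(e_j:j\ge0)/\operatorname{span}(e_j:j>r).$$
For a finite set $S\subset\mathbb C^*$, put $S_0=S\cup\{0\}$ and $\mathfrak G_S=\bigoplus_{p\in S_0}\mathfrak l^p$. Here $\mathfrak l^0$ is a copy of $\mathfrak g$ with basis $C,e^0_j$ $(j\in\mathbb Z)$. For $\lambda\in S$, $\mathfrak l^\lambda$ is a copy of $\mathfrak w$ with basis $e^\lambda_j$.

Call a $\mathfrak G_S$-module *smooth* if each vector is killed by all $e^p_j$ with $j\gg0$. Such a module is a $\mathfrak g$-module (Lemma 3) through $C\mapsto C$ and
$$L_m\longmapsto e_m^0+\sum_{\lambda\in S}\sum_{j\ge-1}\binom{m+1}{j+1}\lambda^{m-j}e_j^\lambda . \tag{2}$$

A *datum* $\Delta=(c,S,(r_p)_{p\in S_0},N)$ consists of $c\in\mathbb C$, a finite set $S\subset\mathbb C^*$, integers $r_p\ge0$, and a simple module $N$ over $\bigoplus_{p\in S_0}\mathfrak a_{r_p}$. We require $e^p_{r_p}N\neq0$ for all $p\in S$, and also for $p=0$ if $r_0\ge1$. Define a smooth $\mathfrak G_S$-module $X(\Delta)$ as follows.

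* If $r_0\ge1$, induce $N$ to $\mathfrak G_S$ from the span of $C$ and all $e_j^p$ with $j\ge0$, letting $C$ act by $c$.
* If $r_0=0$, then $e_0^0$ acts on $N$ by a scalar $\delta$. Induce $N$ only in the summands $\mathfrak l^\lambda$ with $\lambda\in S$. Then take the outer tensor product with the simple highest weight $\mathfrak l^0$-module $H(c,\delta)$.

**Theorem B.** *Every $X(\Delta)$ is a simple $\mathfrak g$-module. Its isomorphism class determines $c$, $S$, the $r_p$, and the isomorphism class of $N$. For a simple $\mathfrak g$-module $X$, the following are equivalent.*

* *(a) Some element of $\mathfrak g$ outside $\operatorname{span}(C,L_m:m\le0)$ acts locally finitely on $X$.*
* *(b) There is $0\neq v\in X$ with $\dim\operatorname{span}(L_mv:m\ge0)<\infty$.*
* *(c) $X\cong X(\Delta)$ for some datum $\Delta$.*

*Consequently, a simple module on which some non-central element acts locally finitely is a weight module, a module $X(\Delta)$, or the twist of some $X(\Delta)$ by the automorphism $\omega:L_m\mapsto-L_{-m}$, $C\mapsto-C$.*

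The case $S=\emptyset$ is the Mazorchuk–Zhao classification. As there, the classification is a bijective reduction to simple modules over finite-dimensional solvable Lie algebras.

Call $\Delta$, and $X(\Delta)$, *local* if $\mathfrak l^0$ acts trivially, that is, if $r_0=0$ and $c=\delta=0$.

**Theorem C.** *Let $\Delta_0$ be any datum and let $\Delta_1,\dots,\Delta_n$ be local data. Write $S^{(i)}$ and $N_i$ for the set and the module in $\Delta_i$. Then $\bigotimes_{i=0}^nX(\Delta_i)$ is simple if and only if the sets $S^{(i)}$ are pairwise disjoint. In that case it is $X(\Delta)$, where $c$ is that of $\Delta_0$, $S=\bigcup_i S^{(i)}$, and $N=N_0\boxtimes\cdots\boxtimes N_n$.*

All the simple factors other than $V$ in the results quoted above are local (Section 6). So Theorems B and C decide simplicity and isomorphism for all those tensor products at once. Proposition 8 shows that the class in Theorem B is strictly larger.

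## 2. Standard facts

We use the following without further comment.

**Schur's lemma.** A simple module over a complex algebra of countable dimension has only scalar endomorphisms. Let $\mathfrak l$ have countable dimension and let $P$ be a simple $\mathfrak l$-module. An $(\mathfrak l\oplus\mathfrak m)$-module that is a sum of copies of $P$ over $\mathfrak l$ then has the form $P\boxtimes Z$. Its submodules are the $P\boxtimes Z'$, with $Z'$ an $\mathfrak m$-submodule of $Z$.

**Induction.** Induction from a subalgebra is exact and sends nonzero modules to nonzero modules. For a $\mathfrak g$-module $V$ we have the tensor identity
$$(\operatorname{Ind}_{\mathfrak b}^{\mathfrak g}Y)\otimes V\cong\operatorname{Ind}_{\mathfrak b}^{\mathfrak g}(Y\otimes V).$$
If $\mathfrak b+\mathfrak b'=\mathfrak g$, the PBW theorem gives $(\operatorname{Ind}_{\mathfrak b'}^{\mathfrak g}Y')|_{\mathfrak b}\cong\operatorname{Ind}_{\mathfrak b\cap\mathfrak b'}^{\mathfrak b}Y'$. Therefore
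$$\operatorname{Ind}_{\mathfrak b}^{\mathfrak g}Y\otimes\operatorname{Ind}_{\mathfrak b'}^{\mathfrak g}Y'\cong\operatorname{Ind}_{\mathfrak b\cap\mathfrak b'}^{\mathfrak g}(Y\otimes Y'). \tag{3}$$

## 3. Proof of Theorem A

Realizing such tensor products as induced modules is an idea from [TZ, OW]. The additional ingredient is part (ii) of the next lemma.

Fix $\Phi=\Phi(\lambda,\alpha,h)$, and put $x=z-\lambda$ and $\beta=-2\lambda\alpha\eta\ne0$. For $a=L(g)+\kappa C\in\mathfrak g(x^2)$ put
$$\epsilon_1(a)=g''(\lambda)/2,\qquad\epsilon_2(a)=g'''(\lambda)/6 .$$

**Lemma 1.**

*(i) $\Phi$ is induced from the $\mathfrak g(x^2)$-module $\mathbb C1$, whose character is $\beta\epsilon_1$.*

*(ii) There are $u_1,u_2\in\Phi$ with $(a-\beta\epsilon_1(a))u_k=\epsilon_k(a)1$ for all $a\in\mathfrak g(x^2)$ and $k=1,2$.*

*Proof.* (i) By linearity, for $u\in A$ we have
$$L(zu)1=u(\lambda)s+\lambda u'(\lambda)h(t)-\alpha\eta\lambda^2u''(\lambda).$$
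Hence $a1=\beta\epsilon_1(a)1$ for $a\in\mathfrak g(x^2)$. The elements $L_0$ and $L_1-\lambda L_0$ span a complement to $\mathfrak g(x^2)$. The first acts as multiplication by $s$. The second sends $P(t)$ to $\lambda(hP-(t-\alpha)P')$, so it raises the degree by exactly one. Thus the vectors $L_0^i(L_1-\lambda L_0)^j1$ form a basis of $\Phi$, and (i) follows from PBW.

(ii) Write $e_j=L(x^{j+1})$ for $j\ge-1$. These elements satisfy the relations of $\mathfrak w$. Put
$$w_1=e_01,\qquad w_2=(e_0^2+e_0-\beta e_{-1})1 .$$
The subalgebra $\mathfrak g(x^3)$ kills $1$ and is normalized by $e_0$, so it kills $\mathbb C[e_0]1$. Also $[\mathfrak g(x^4),e_{-1}]\subset\mathfrak g(x^3)$. Hence $\mathfrak g(x^4)$ kills $w_1$ and $w_2$.

We have $e_11=\beta1$, $e_1e_0=(e_0-1)e_1$, $[e_1,e_{-1}]=-2e_0$ and $[e_2,e_{-1}]=-3e_1$. These give
$$(e_1-\beta)w_1=-\beta1,\quad e_2w_1=0,\qquad(e_1-\beta)w_2=0,\quad e_2w_2=3\beta^21 .$$
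Since $a\equiv\epsilon_1(a)e_1+\epsilon_2(a)e_2$ modulo $\mathfrak g(x^4)$, we may take $u_1=-w_1/\beta$ and $u_2=w_2/(3\beta^2)$. ∎

Now put $M=\bigotimes_i\Phi_i$ and $\mathbf 1=1\otimes\cdots\otimes1$. We may assume $V\neq0$.

**Necessity of (A1).** Suppose $\lambda_1=\lambda_2=\lambda$. Then $\Phi_1\otimes\Phi_2\cong\operatorname{Ind}_{\mathfrak g(x^2)}^{\mathfrak g}(\mathbb C1\otimes\Phi_2)$ has a proper nonzero submodule, induced from $\mathbb C1\otimes\mathbb C1$. So $M\otimes V$ is not simple.

Assume (A1) from now on. Then $M$ is simple by [HS, Theorem 4.4(iii)], or by Section 6, which does not use Theorem A. By Lemma 1 and (3), $M=\operatorname{Ind}_{\mathfrak p}^{\mathfrak g}\mathbb C\mathbf 1$, where $\mathfrak p$ acts on $\mathbf 1$ by a character $\chi$. Hence
$$M\otimes V\cong\operatorname{Ind}_{\mathfrak p}^{\mathfrak g}(\mathbf 1\otimes V). \tag{4}$$

**Necessity of (A2).** This is immediate from (4).

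**Necessity of (A3).** Assume (A2), and let $[a,\psi]=\xi(a)\,\mathrm{id}$ for all $a\in\mathfrak p$. The functional $\xi$ vanishes on $[\mathfrak p,\mathfrak p]$ by the Jacobi identity. It vanishes on $C$ because $C$ acts by a scalar. Modulo $\mathbb CC$ we have
$$[L(q^2z^i),L(q^2z^j)]\equiv(j-i)L(q^4z^{i+j-1}).$$
So $\xi$ vanishes on $\mathfrak g(q^4)$, that is, $\psi\in\operatorname{End}_{\mathfrak g(q^4)}V$. This proves the last two sentences of Theorem A.

It also shows that $\xi$ is a linear combination of the $2n$ functionals $\epsilon_1,\epsilon_2$ attached to $\lambda_1,\dots,\lambda_n$, because their common kernel in $\mathfrak p$ is $\mathfrak g(q^4)$. By Lemma 1(ii), some linear combination $u$ of the vectors $1\otimes\cdots\otimes u_k\otimes\cdots\otimes1$ satisfies
$$(a-\chi(a))u=-\xi(a)\mathbf 1\qquad(a\in\mathfrak p).$$
Put $\Theta(v)=u\otimes v+\mathbf 1\otimes\psi v$. For $a\in\mathfrak p$,
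$$(a-\chi(a))\Theta(v)=-\xi(a)\mathbf 1\otimes v+u\otimes av+\mathbf 1\otimes(\psi av+\xi(a)v)=\Theta(av).$$
By (4), the map $\mathbf 1\otimes v\mapsto\Theta(v)$ extends to a $\mathfrak g$-endomorphism of $M\otimes V$. If $M\otimes V$ is simple, this endomorphism is a scalar $\kappa$. Choose $\varphi\in M^*$ with $\varphi(\mathbf 1)=1$. Applying $\varphi\otimes\mathrm{id}$ to $\Theta(v)=\kappa\mathbf 1\otimes v$ gives $\psi=(\kappa-\varphi(u))\,\mathrm{id}$.

**Sufficiency.** Assume (A1)–(A3). We have $[\mathfrak p,\mathfrak g]\subset\mathfrak g(q)$ and $[\mathfrak p,\mathfrak g(q)]\subset\mathfrak p$, so $\mathfrak p$ acts nilpotently on $\mathfrak g/\mathfrak p$. The PBW filtration of $M$ consists of finite-dimensional $\mathfrak p$-modules, with successive quotients $\operatorname{Sym}^d(\mathfrak g/\mathfrak p)\otimes\mathbb C\mathbf 1$. By Engel's theorem, $M$ has a basis $m_0,m_1,\dots$ such that
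$$(a-\chi(a))m_j=\sum_{i<j}c_{ij}(a)m_i\qquad(a\in\mathfrak p).$$

Let $W\ne0$ be a submodule of $M\otimes V$. Choose $k$ minimal such that
$$W_k=W\cap\big(\operatorname{span}(m_0,\dots,m_k)\otimes V\big)\neq0.$$
Let $\mathfrak p$ act on $W_k$ by the operators $a-\chi(a)$. Taking the coefficient of $m_k$ is then a $\mathfrak p$-homomorphism $W_k\to V$. It is injective by minimality of $k$, and surjective by (A2).

Write its inverse as $v\mapsto\sum_{j\le k}m_j\otimes\psi_jv$, where $\psi_k=\mathrm{id}$. The inverse is also a $\mathfrak p$-homomorphism. Comparing coefficients of $m_i$ gives
$$[a,\psi_i]=-\sum_{i<j\le k}c_{ij}(a)\psi_j\qquad(a\in\mathfrak p).$$
By (A3) and descending induction on $i$, every $\psi_i$ is a scalar. So $m\otimes V\subset W$ for some $0\ne m\in M$.

The space $\{m\in M:m\otimes V\subset W\}$ is a $\mathfrak g$-submodule, since $am\otimes v=a(m\otimes v)-m\otimes av$. As $M$ is simple, $W=M\otimes V$. ∎

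## 4. Applications of Theorem A

Let $V$ be simple and smooth. For every $K$ we have $\mathfrak g=\mathfrak g(q^4)+\operatorname{span}(L_m:m\ge K)$. Hence $\mathfrak g(q^4)v=\mathfrak gv$ for all $v\in V$, and $V$ is simple over $\mathfrak g(q^4)$. So Theorem A contains the Han–Su theorem.

Next let $\mathcal D=A\langle\partial\rangle$ be the algebra of differential operators on $\mathbb C^*$, which is a simple ring. For a $\mathcal D$-module $P$ and $b\in\mathbb C$, let $P_b$ be the $\mathfrak g$-module on which $C$ acts as $0$ and $L(g)$ acts as $\ell_g=g\partial+bg'$. Up to an automorphism of $\mathcal D$, these are the modules of Lü and Zhao [LZ].

**Corollary 2.** *Let the $\lambda_i$ be distinct and let $b\ne0,1$. Then $\bigotimes_i\Phi_i\otimes P_b$ is simple if and only if $P$ is simple over the subalgebra $\mathcal D_q$ generated by $A$ and $q^2\partial$.*

*Proof.* The algebra $\mathfrak p$ acts through $\mathcal D_q$, so the condition is necessary by (A2).

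Conversely, let $P$ be simple over $\mathcal D_q$. The kernel of $q$ on $P$ is a $\mathcal D_q$-submodule. It is proper because $\mathcal D$ is simple, so $q$ is injective on $P$. Direct expansion gives
$$\ell_{z^2f}\ell_g-2\ell_{zf}\ell_{zg}+\ell_f\ell_{z^2g}=2b(1-b)fg. \tag{5}$$

Let $Q\ne0$ be a $\mathfrak p$-submodule. By (5), $Q$ contains $q^4AQ\neq0$. This subspace is stable under $A$. It is also stable under $\ell_{q^2}$, because $[\ell_{q^2},u]=q^2u'\in q^4A$ for $u\in q^4A$. So it is a $\mathcal D_q$-submodule, and $Q=P$. This is (A2).

Suppose $\psi$ commutes with $\mathfrak g(q^4)$. By (5) it commutes with $q^8A$, and hence with $A$, since $q$ is injective. It then commutes with $q^4\partial$, and hence with $\partial$. So $\psi$ is a scalar, and (A3) holds. ∎

**Example.** Let $R=\sum_i(z-\lambda_i)^{-k_i}$ with all $k_i\ge1$. Let $P=A[q^{-1}]$, with $\partial$ acting by $u\mapsto u'+R'u$. For distinct $\lambda_i$ and $b\ne0,1$,
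$$\bigotimes\nolimits_i\Phi_i\otimes P_b\ \text{ is simple}\iff k_i\ge2\ \text{ for all } i.$$

Indeed, if $k_i=1$, the functions regular at $\lambda_i$ form a proper nonzero $\mathcal D_q$-submodule. Suppose all $k_i\geq 2$. Then $q^2\partial$ lowers the order at $\lambda_i$ of every nonzero function by $k_i-1\geq1$. At any other point of $\mathbb C^*$ it lowers a positive order by one. So a nonzero $\mathcal D_q$-submodule has the same localization as $P$ at every maximal ideal of $A$, and therefore equals $P$.

These modules $P_b$ are not smooth. They do not even satisfy condition (b) of Theorem B. For $v\neq0$, the equation $L(g)v=0$ is a first order differential equation for $g$, so its solution space has dimension at most one.

## 5. Proof of Theorem B

### 5.1. Separating the points

Fix $S$. Put $F=\prod_{p\in S_0}(z-p)$ and $\mathfrak k_k=L(F^k\mathbb C[z])$ for $k\ge1$.

**Lemma 3.** *In any $\mathfrak g$-module, the vectors killed by some $\mathfrak k_k$ form a submodule. Formula (2) identifies smooth $\mathfrak G_S$-modules with the $\mathfrak g$-modules in which every vector has this property. The identification preserves submodules, homomorphisms and tensor products.*

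*Proof.* Let
$$\widehat{\mathfrak G}=\big(\mathbb C((z))\partial\oplus\mathbb CC\big)\oplus\bigoplus_{\lambda\in S}\mathbb C[[z-\lambda]]\partial ,$$
where the first summand has the bracket (1) and the others have the bracket of vector fields. Give $\widehat{\mathfrak G}$ the topology in which the subspaces
$$K_k=\bigoplus_{p\in S_0}(z-p)^k\,\mathbb C[[z-p]]\partial\qquad(k\geq1)$$
form a basis of neighbourhoods of $0$. We have $[K_k,K_k]\subset K_k$. For fixed $a$ and $k$, we have $[a,K_{k'}]\subset K_k$ when $k'$ is large. So the bracket is continuous.

Embed $\mathfrak G_S$ in $\widehat{\mathfrak G}$ by $e^p_j\mapsto(z-p)^{j+1}\partial$, taken in the summand at $p$. Embed $\mathfrak g$ by expanding each vector field at all points of $S_0$, which is formula (2). Both images are dense, the second by the Chinese remainder theorem. Also $\mathfrak g\cap K_k=\mathfrak k_k$. The first assertion now follows from continuity of the bracket.

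Call a module over a subalgebra $\mathfrak h\subset\widehat{\mathfrak G}$ *discrete* if every vector is killed by some $\mathfrak h\cap K_k$. Let $\mathfrak h$ be dense and let $v$ be a vector of a discrete $\mathfrak h$-module. For $a\in\widehat{\mathfrak G}$, choose $a_i\in\mathfrak h$ with $a_i\to a$. The sequence $a_iv$ is eventually constant, and its eventual value does not depend on the choice. Call this value $av$. If also $b_i\to b$, then for large $i$
$$[a,b]v=[a_i,b_i]v=a_i(bv)-b_i(av)=a(bv)-b(av).$$
So the action extends to a discrete action of $\widehat{\mathfrak G}$, and this extension is clearly unique. By its construction it preserves submodules, homomorphisms and tensor products. Apply this to $\mathfrak h=\mathfrak g$ and to $\mathfrak h=\mathfrak G_S$. ∎

### 5.2. One summand at a time

A simple module over a direct sum of Lie algebras need not be an outer tensor product. So we cannot apply [MZ] to each summand separately. We adapt the leading term argument of [MZ] so that it allows a commuting Lie algebra.

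Let $\mathfrak l$ be $\mathfrak w$ or $\mathfrak g$. In the second case write $e_j=L_j$ and fix the scalar $c$ by which $C$ acts. For an $\mathfrak l$-module $X$ and $r\geq0$, put
$$X[r]=\{v\in X:e_jv=0\text{ for all }j>r\}.$$
This is an $\mathfrak a_r$-module.

For an $\mathfrak a_r$-module $Y$, let $I(Y)=\bigoplus_\mu e_{-\mu}Y$ be the induced $\mathfrak l$-module. Here $\mu=(\mu_1\ge\dots\ge\mu_l)$ runs over partitions, with all parts equal to $1$ if $\mathfrak l=\mathfrak w$, and $e_{-\mu}=e_{-\mu_1}\cdots e_{-\mu_l}$. The *depth* of a nonzero vector is the largest $|\mu|$ occurring in it.

**Lemma 4.**

*(i) For $k\ge1$, the operator $e_{r+k}$ lowers depth on $I(Y)$ by at least $k$. In particular, it kills vectors of depth less than $k$.*

*(ii) Suppose $e_r$ is injective on $Y$, and $r\ge1$ if $\mathfrak l=\mathfrak g$. Then $I(Y)[r]=Y$, and every nonzero $\mathfrak l$-submodule of $I(Y)$ meets $Y$ nontrivially.*

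*Proof.* (i) In $e_{r+k}e_{-\mu}y$, move $e_{r+k}$ to the right. This gives one term for each subset $\Sigma\subset\{1,\dots,l\}$, namely
$$\Big(\prod_{i\notin\Sigma}e_{-\mu_i}\Big)\,b_\Sigma\,y ,$$
where $b_\Sigma$ is the iterated commutator of $e_{r+k}$ with the $e_{-\mu_i}$, $i\in\Sigma$. Put $\sigma=\sum_{i\in\Sigma}\mu_i$. Then $b_\Sigma$ is a multiple of $e_{r+k-\sigma}$, plus possibly a multiple of $C$ when $\sigma=r+k$. There are three cases.

* If $\sigma<k$, the term vanishes.
* If $k\le\sigma\le r+k$, it has depth at most $|\mu|-\sigma$.
* If $\sigma>r+k$, it has depth at most $|\mu|-r-k$.

This proves (i).

(ii) Let $v\notin Y$. We find $k\ge1$ with $e_{r+k}v\neq0$.

If $\mathfrak l=\mathfrak w$, write $v=\sum_{i\le d}e_{-1}^iy_i$ with $y_d\ne0$ and $d\geq1$. Then
$$e_{r+d}v=(-1)^d\frac{(r+d+1)!}{(r+1)!}\,e_ry_d\ne0.$$

Now let $\mathfrak l=\mathfrak g$ and $r\ge1$. Say that $e_{-\mu}y$ has *type* $(|\mu|,l)$, and order types lexicographically. Let $n_k$ be the multiplicity of $k$ in $\mu$. Since $r\geq1$, only the terms with $\sigma=k$ can have depth $|\mu|-k$. Hence
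$$e_{r+k}e_{-\mu}y=-(r+2k)\,n_k\,e_{-(\mu\setminus k)}\,e_ry+\big(\text{terms of type}<(|\mu|-k,\,l-1)\big),$$
where $\mu\setminus k$ is $\mu$ with one part $k$ removed.

Let $(d,l)$ be the largest type occurring in $v$. Encode the component of this type as a polynomial $P$ with coefficients in $Y$, by replacing each $e_{-j}$ with a commuting variable $\xi_j$. As $d>0$, there is $k$ with $\partial P/\partial\xi_k\neq0$. The component of $e_{r+k}v$ of type $(d-k,l-1)$ is then encoded by $-(r+2k)\,e_r\,\partial P/\partial\xi_k$, which is nonzero.

Thus $I(Y)[r]=Y$. By (i), a nonzero vector of least depth in a submodule lies in $I(Y)[r]$. This proves the last claim. ∎

Let $\mathfrak m$ be a Lie algebra of at most countable dimension. Call the case $\mathfrak l=\mathfrak g$, $r=0$ *exceptional*. A pair $(r,Y)$ is *admissible* if $Y$ is a simple $(\mathfrak a_r\oplus\mathfrak m)$-module and, outside the exceptional case, $e_rY\neq0$.

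Outside the exceptional case put $\widetilde Y=I(Y)$. In the exceptional case $e_0$ acts on $Y$ by a scalar $\delta$, and we put $\widetilde Y=H(c,\delta)\boxtimes Y$.

**Lemma 5.** *The map $(r,Y)\mapsto\widetilde Y$ is a bijection, on isomorphism classes, from admissible pairs to the simple $(\mathfrak l\oplus\mathfrak m)$-modules $X$ that are smooth over $\mathfrak l$ and satisfy the following: $C$ acts by $c$ if $\mathfrak l=\mathfrak g$, and $\mathfrak lX\ne0$ if $\mathfrak l=\mathfrak w$.*

*Proof.* The element $e_r$ spans an ideal of $\mathfrak a_r\oplus\mathfrak m$, so it is zero or injective on a simple module. Thus $\widetilde Y$ is smooth and simple, by Lemma 4 or, in the exceptional case, by Section 2. Moreover $r$ is the least nonnegative integer with $\widetilde Y[r]\ne0$, and $\widetilde Y[r]\cong Y$. So the map is well defined and injective.

For surjectivity, let $X$ be as in the statement. Take $r\ge0$ minimal with $Y=X[r]\neq0$. We use the following observation.

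(∗) *Outside the exceptional case, let $Y'\subset Y$ be a nonzero $(\mathfrak a_r\oplus\mathfrak m)$-submodule on which $e_r$ is injective. Then $I(Y')\cong X$, $Y'=Y$, and $Y$ is simple.*

Indeed, the natural map $I(Y')\to X$ is onto because $X$ is simple. Its kernel meets $Y'$ trivially, so it is zero by Lemma 4. The same lemma gives $Y'=X[r]=Y$. Finally $Y$ is simple because induction is exact.

*Case $r\ge1$.* By minimality of $r$, the operator $e_r$ is injective on $Y$. So (∗) applies to $Y$.

*Case $r=0$, $\mathfrak l=\mathfrak w$.* By (∗), it suffices to show that $e_0$ is injective on $Y$. Suppose $0\ne y\in Y$ and $e_0y=0$. If $e_{-1}y=0$, the $\mathfrak l$-invariants form a nonzero submodule, so $\mathfrak lX=0$, which is excluded. Otherwise $e_{-1}y$ is a nonzero vector of $Y'=\{v\in Y:e_0v=-v\}$. Then (∗) gives $Y'=Y$, which contradicts $y\notin Y'$.

*Case $r=0$, $\mathfrak l=\mathfrak g$.* We first show that $e_0$ has an eigenvector in $Y$. Suppose not. Then every nonzero polynomial in $e_0$ is injective on $Y$.

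Let $0\ne v\in I(Y)$ have depth $d$ and top part $\sum_{|\mu|=d}e_{-\mu}y_\mu$. For each partition $\nu=(\nu_1,\dots,\nu_l)$ of $d$,
$$e_{\nu_l}\cdots e_{\nu_1}v=\sum_{|\mu|=d}B_{\nu\mu}(e_0)y_\mu\in Y,$$
where $B(\delta)$ is the level $d$ Shapovalov matrix of the Verma module of highest weight $(c,\delta)$. For every fixed $c$, $\det B(\delta)$ is a nonzero polynomial in $\delta$, by the Kac determinant formula [KR, Lecture 8]. Multiplying by the adjugate matrix shows that one of the displayed vectors is nonzero.

So every nonzero submodule of $I(Y)$ meets $Y$ nontrivially. As in (∗), it follows that $I(Y)\cong X$ and that $Y$ is simple. But then the central element $e_0$ of $\mathfrak a_0\oplus\mathfrak m$ acts on $Y$ by a scalar, a contradiction.

Hence there is $0\neq y\in Y$ with $e_0y=\delta y$. Let $K$ be the maximal proper submodule of the highest weight module $U(\mathfrak l)y$. The submodule $U(\mathfrak m)K$ of $X$ is spanned by $e_0$-eigenvectors with eigenvalues different from $\delta$. It therefore does not contain $y$, and so it is zero. Thus $U(\mathfrak l)y\cong H(c,\delta)$, and $X=U(\mathfrak m)U(\mathfrak l)y$ is a sum of copies of $H(c,\delta)$. By Section 2, $X\cong H(c,\delta)\boxtimes Z$ with $Z$ a simple $\mathfrak m$-module, as required. ∎

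**Proposition 6.** *For fixed $S$, the map $\Delta\mapsto X(\Delta)$ is a bijection, on isomorphism classes, onto the simple smooth $\mathfrak G_S$-modules on which no $\mathfrak l^\lambda$ with $\lambda\in S$ acts trivially.*

*Proof.* The element $C$ acts by a scalar $c$ on any simple module. Enumerate $S_0=\{p_0,\dots,p_n\}$. Apply Lemma 5 for $i=0,\dots,n$ in turn, with
$$\mathfrak l=\mathfrak l^{p_i},\qquad\mathfrak m=\bigoplus_{j<i}\mathfrak a_{r_{p_j}}\oplus\bigoplus_{j>i}\mathfrak l^{p_j}.$$
As an $\mathfrak m$-module, $\widetilde Y$ is a direct sum of copies of $Y$. So smoothness over a summand of $\mathfrak m$, and nonvanishing of the action of an element of $\mathfrak m$, hold for $\widetilde Y$ exactly when they hold for $Y$. The bijections therefore compose, and the composite is $\Delta\mapsto X(\Delta)$. ∎

### 5.3. End of the proof

**Simplicity and uniqueness.** By Proposition 6 and Lemma 3, each $X(\Delta)$ is a simple $\mathfrak g$-module.

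Suppose $X(\Delta)\cong X(\Delta')$ over $\mathfrak g$, and put $T=S\cup S'$. View both as smooth $\mathfrak G_T$-modules by letting the extra summands act as zero. This does not change the action (2). By Lemma 3 they are isomorphic over $\mathfrak G_T$. The set $S$ consists of the $\lambda\in T$ for which $\mathfrak l^\lambda$ acts nontrivially, and likewise for $S'$. So $S=S'$, and Proposition 6 gives the rest.

**(a) ⇒ (b).** Let $y=\sum_{i=-k}^dy_iL_i+\kappa C$ act locally finitely, where $k\ge0$, $d\ge1$ and $y_d\ne0$. Choose $v\neq0$ with $yv=\theta v$. Put $E=\operatorname{span}(C,L_{-k},\dots,L_{2d})$. The space $Z=\mathbb C[y]Ev$ is finite-dimensional.

The space $\mathfrak s=\{a\in\mathfrak g:av\in Z\}$ contains $E$. It is stable under $\operatorname{ad}y$, because $[y,a]v=(y-\theta)av$. For $m>d$,
$$[y,L_m]\in(m-d)y_dL_{m+d}+\operatorname{span}(C,L_j:-k\le j<m+d).$$
By induction, $L_j\in\mathfrak s$ for all $j\ge-k$. This gives (b).

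**(b) ⇒ (c).** The space $J=\{g\in\mathbb C[z]:L(g)v=0\}$ has finite codimension in $\mathbb C[z]$. We claim that it contains a nonzero ideal. This is a known property of subalgebras of finite codimension (see [PS]), and here is a short proof.

The space $J_1=\{g\in J:zg\in J\}$ also has finite codimension. For $f,g\in\mathbb C[z]$, formula (1) gives
$$[L(f),L(zg)]-[L(zf),L(g)]=2L(fg).$$
So $J_1J_1\subset J$. Let $E'$ be a finite-dimensional complement to $J_1$ in $\mathbb C[z]$. The requirement $fE'\subset J$ imposes finitely many linear conditions on $f$, so some $0\ne f\in J_1$ satisfies it. Then $f\mathbb C[z]=fJ_1+fE'\subset J$, as claimed.

Let $S$ be the set of nonzero roots of $f$. Then $\mathfrak k_kv=0$ for large $k$. Since $X$ is simple, Lemma 3 makes $X$ a simple smooth $\mathfrak G_S$-module. Delete from $S$ the points $\lambda$ for which $\mathfrak l^\lambda$ acts trivially, and apply Proposition 6.

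**(c) ⇒ (a).** Take $k\ge2+\max_pr_p$ and put $y=L(F^k)$. Its top term is $L_d$ with $d=k\deg F-1\ge1$. Its image under (2) involves only elements $e_j^p$ with $j>r_p$.

The module $X(\Delta)$ is a quotient of the module induced from $N$ in all summands of $\mathfrak G_S$. Filter this induced module by the sum of the depths at all $p\in S_0$. By Lemma 4(i), $y$ strictly lowers this filtration. So $y$ acts locally nilpotently.

**The last assertion.** Let $y\notin\mathbb CC$ act locally finitely on a simple module $X$. If $y$ involves some $L_m$ with $m\neq0$, then (a) holds for $X$ or for its twist by $\omega$. Otherwise $L_0$ has an eigenvector in $X$. The sum of the eigenspaces of $L_0$ is a submodule, so $X$ is a weight module. ∎

## 6. Tensor products of the modules $X(\Delta)$

**Proof of Theorem C.** Put $T=\bigcup_iS^{(i)}$. By Lemma 3 we may form the tensor product, and test its simplicity, over $\mathfrak G_T$.

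Suppose the sets are disjoint. Then each summand of $\mathfrak G_T$ acts nontrivially on at most one factor, so the product is an outer tensor product. The module $N_0\boxtimes\cdots\boxtimes N_n$ is simple by Section 2. Induction commutes with outer tensor products. So the product is the stated $X(\Delta)$, which is simple.

Suppose instead that $\lambda\in S^{(i)}\cap S^{(j)}$ with $i\ne j$. Let $\mathfrak b\subset\mathfrak G_T$ be the subalgebra spanned by all basis elements except $e_{-1}^\lambda$. Then $X(\Delta_i)$ and $X(\Delta_j)$ are induced from nonzero $\mathfrak b$-modules $Y$ and $Y'$. Their tensor product is $\operatorname{Ind}_{\mathfrak b}^{\mathfrak G_T}(Y\otimes X(\Delta_j))$, which has the proper nonzero submodule $\operatorname{Ind}_{\mathfrak b}^{\mathfrak G_T}(Y\otimes Y')$. Hence the full product is not simple. ∎

The next lemma places the earlier families in this framework.

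**Lemma 7.** *Suppose a simple module $X$ has a nonzero vector $v$ killed by $\mathfrak g(f)$, where $f\neq0$. Then $X$ is local, and its set $S$ is contained in the set $T$ of zeros of $f$ in $\mathbb C^*$.*

*Proof.* By Lemma 3, $X$ is a smooth $\mathfrak G_T$-module. Given $a\in\mathfrak l^0$, choose $a'\in\mathfrak g$ with $a'\equiv a$ modulo $K_k$. For large $k$ we have $a'\in\mathfrak g(f)$ and $av=a'v=0$. So the $\mathfrak l^0$-invariants form a nonzero submodule, which must be $X$. Now apply Proposition 6. ∎

In $\Omega(\lambda,b)$, $\Phi(\lambda,\alpha,h)$ and $\mathcal M(N,\lambda)$, we have $C=0$, and $\lambda^{-m}L_mv$ is a polynomial in $m$ for each $v$. So $v$ is killed by some $\mathfrak g((z-\lambda)^k)$. The same holds for the generators of the one-point induced modules in [OW]. By Lemma 7, the nontrivial simple modules in all these families are local with $S=\{\lambda\}$.

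For $\Phi$ the datum is explicit. Let $N=\mathbb C[e_0]$ be the $\mathfrak a_1$-module with $e_1P(e_0)=\beta P(e_0-1)$. It is simple, because $e_1-\beta$ lowers the degree of a nonconstant polynomial by exactly one. In the corresponding local module $X(\Delta)$, the algebra $\mathfrak g((z-\lambda)^2)$ acts on $1\in N$ by $\beta\epsilon_1$. The resulting map $\Phi\to X(\Delta)$ from Lemma 1(i) sends a PBW basis to a basis, so it is an isomorphism. Theorems B and C therefore also recover the invariants $(\lambda_i,\alpha_i\eta_i)$ of [HS, Theorem 4.5].

## 7. Simple modules that are not tensor products

Let $S=\{\lambda_1,\dots,\lambda_n\}$ have $n\ge2$ elements. Put $N=\mathbb C[u_1^{\pm1},\dots,u_n^{\pm1}]$ and $\tau=u_1\cdots u_n$. The operators
$$e_1^{\lambda_i}=u_i,\qquad e_0^{\lambda_i}=u_i\frac{\partial}{\partial u_i}+\frac1\tau$$
make $N$ a module over $\mathfrak a_1^{\oplus n}$.

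**Proposition 8.** *The module $N$ is simple. The corresponding local simple Virasoro module $X(\Delta)$ is not a tensor product of two nontrivial modules.*

*Proof.* Let $Q\ne0$ be a submodule of $N$. The differences $e_0^{\lambda_i}-e_0^{\lambda_j}$ are simultaneously diagonalizable, with joint eigenspaces $u^a\mathbb C[\tau^{\pm1}]$ for $a\in\mathbb Z^n$. So $Q$ meets one of these spaces nontrivially. Multiplying by a monomial in the $u_i$, we get $Q\cap\mathbb C[\tau]\neq0$.

This intersection is an ideal of $\mathbb C[\tau]$, and it is stable under $\tau e_0^{\lambda_1}-1=\tau^2\,d/d\tau$. Its generator therefore has no nonzero root, so $Q$ contains a power of $\tau$. Since $(e_0^{\lambda_1}-k)\tau^k=\tau^{k-1}$ for all $k\in\mathbb Z$, it contains all powers of $\tau$. Hence $Q=N$.

Suppose $X(\Delta)\cong X'\otimes X''$ with both factors nontrivial. Both factors are simple. Every vector of $X(\Delta)$ is killed by some $\mathfrak k_k$. So for nonzero $v'\in X'$ and $v''\in X''$, the vectors $L_m(v'\otimes v'')$ with $m\ge0$ span a finite-dimensional space. Applying $\mathrm{id}\otimes\varphi$ with $\varphi(v'')=1$ shows that $X'$ satisfies condition (b) of Theorem B. The same holds for $X''$.

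By Theorem B and Lemma 3, the isomorphism is one of smooth $\mathfrak G_T$-modules for some $T$. The algebra $\mathfrak l^0$ acts as zero on $X'\otimes X''$, so it acts by scalars on each factor. Since $\mathfrak l^0$ is perfect, these scalars vanish. Thus both factors are local.

By Theorems C and B, $S=S'\sqcup S''$ with both parts nonempty, and $N\cong N'\boxtimes N''$. Take $\lambda_i\in S'$ and $\lambda_j\in S''$. The operator $e_0^{\lambda_i}-e_0^{\lambda_j}$ kills $1\in N$. Write $1=\sum_kw_k'\otimes w_k''$ with the $w_k''$ linearly independent. Then the span of the $w_k'$ is stable under $e_0^{\lambda_i}$. So $e_0^{\lambda_i}$ has an eigenvector in $N'$, and hence in $N$.

This is impossible, because $e_0^{\lambda_i}$ lowers the least total degree of every nonzero Laurent polynomial by $n$. ∎

The modules of [TZ, GLW, LGW, HS, OW, CHHS] described in the introduction are tensor products of factors with $|S|\le1$. So the modules of Proposition 8 are isomorphic to none of them.
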